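\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{\mathcal A}
\def\F{\mathbb F}

\begin{document}
\title[2-local automorphisms of operator algebras]{A short proof of
Moln\'ar's theorem on 2-local automorphisms of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that if an algebra of operators on a Banach space with a
Schauder basis contains the compact operators, then all of its 2-local
automorphisms are automorphisms. We derive this theorem from a few lines of
computation with matrix entries. No description of the automorphisms, no
preserver theorem and no reduction to finite dimensions is needed. The same
computation applies to all separable Banach spaces and to $n\times n$
matrices over any field with at least $n$ elements.
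\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

For many algebras, one can decide whether a map is an automorphism by
inspecting it at two points at a time. The relevant notion is due to
\v Semrl \cite{Semrl}. A map $\phi$ of an algebra $\A$ into itself is a
\emph{2-local automorphism} if, given any $A,B\in\A$, some algebra
automorphism of $\A$ agrees with $\phi$ at both $A$ and $B$. The map is not
required to be linear, continuous or surjective.

\v Semrl showed that such maps are automorphisms when $\A$ consists of all
bounded operators on a separable Hilbert space. Moln\'ar \cite{Molnar}
carried this over to Banach spaces with Schauder bases. Later, Liu and Wong
\cite{LiuWong} treated Fr\'echet spaces with Schauder bases, and Fo\v sner
\cite{Fosner} treated 2-local Jordan automorphisms on separable Banach spaces.
Recently Tian and Xu \cite{TianXu} obtained the corresponding result for
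separable $C^*$-algebras.

The purpose of this note is to give a direct proof of the main result of
Moln\'ar's paper, \cite[Theorem 4]{Molnar}, which reads as follows. We write
$B(X)$ for the algebra of bounded linear operators on a Banach space $X$.

\begin{theorem}[Moln\'ar]\label{T:main}
Assume that the real or complex Banach space $X$ has a Schauder basis, and
that every compact operator on $X$ belongs to the subalgebra $\A$ of $B(X)$.
Then all 2-local automorphisms of $\A$ are automorphisms.
\end{theorem}

The original proof first settles the matrix case by means of theorems on
rank-one preservers. It then shows that $\phi$ is a homomorphism on the finite
rank operators, constructs an intertwining operator, and proves that this
operator is bounded and invertible, using the closed graph theorem and a
further preserver theorem. It also depends on the fact that the automorphisms
of $\A$ are spatial, that is, of the form $A\mapsto TAT^{-1}$. None of these
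ingredients occurs below.

Our starting point is taken from earlier work. One composes $\phi$ with an
automorphism so that it fixes two chosen operators, and tries to show that it
is then the identity. The customary pair is a diagonal operator and a shift,
as in \v Semrl's treatment of derivations \cite{Semrl} and in \cite{Molnar}.
The closest argument known to us is that of Ayupov, Kudaybergenov and
Kalandarov \cite[Lemma 2.2]{AKK}, which gives a short proof for complex
$n\times n$ matrices. From the known form of the automorphisms and the
commutants of the two chosen matrices, they deduce that $\phi$ fixes every
matrix unit $E$. They then recover the entries of $\phi(A)$ from the products
$EAE$, and we borrow this last step. An operator with simple eigenvalues and
rank-one tests are also used in \cite{TianXu}, together with similarities and
traces.

We make two changes. First, a matrix unit is determined up to a scalar by two
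eigenvalue equations involving the diagonal operator. Every automorphism
fixing that operator preserves these equations, so the form of the
automorphisms is irrelevant. Second, we replace the shift by an operator
\emph{none of whose entries is zero}. A single formula, obtained from $EAE$,
then both determines the unknown scalar and finishes the proof.

The argument uses so little about $X$ and $\A$ that it also gives the next
statement. Recall that an operator is nuclear if it is the sum of an
absolutely convergent series of operators of rank at most one.

\begin{proposition}\label{P:sep}
The conclusion of Theorem~\ref{T:main} holds for every separable real or
complex Banach space $X$ and every subalgebra $\A$ of $B(X)$ containing the
nuclear operators.
\end{proposition}

For algebras containing all compact operators, this already follows from
\cite{Fosner}. Finally, we obtain at once both of the results on 2-local
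automorphisms of matrix algebras in \cite[Corollary 2 and
Proposition 3]{Molnar}, which concern algebraically closed fields of
characteristic $0$ and the real field.

\begin{proposition}\label{P:mat}
If the field $\F$ has at least $n$ elements, then all 2-local automorphisms
of the matrix algebra $M_n(\F)$ are automorphisms.
\end{proposition}

\section{Proofs}

We first fix the notation. Let $(x_n)$ be a Schauder basis of $X$, finite or
infinite, and let $(f_n)$ be its coordinate functionals. These are bounded
(see \cite[Section 1.a]{LT}), and we shall use only the following properties:
\begin{equation}\label{E:system}
\begin{gathered}
f_i(x_j)=\delta_{ij},\qquad \text{the $x_n$ span a dense subspace of $X$,}\\
\text{the $f_n$ separate the points of $X$.}
\end{gathered}
\end{equation}
The \emph{entries} of $A\in B(X)$ are the scalars $[A]_{kl}=f_k(Ax_l)$. By
\eqref{E:system}, two operators with the same entries are equal. Define the
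matrix units $E_{ij}\in B(X)$ by $E_{ij}x=f_j(x)x_i$. The only nonzero entry
of $E_{ij}$ is a $1$ in position $(i,j)$. Since
$E_{ij}AE_{ij}x=f_j(x)f_j(Ax_i)x_i$, we have
\begin{equation}\label{E:sandwich}
E_{ij}AE_{ij}=[A]_{ji}E_{ij}\qquad (A\in B(X)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose distinct positive numbers $\lambda_n$ such that
$\lambda_n\|E_{nn}\|\le 2^{-n}$, and put
\[
D=\sum_n\lambda_nE_{nn},\qquad
W=\sum_{i,j}\frac{2^{-i-j}}{\|E_{ij}\|}E_{ij}.
\]
Both series converge absolutely in norm. Hence $D$ and $W$, like the $E_{ij}$,
are compact and belong to $\A$. We have $Dx_n=\lambda_nx_n$ and
$f_n\circ D=\lambda_nf_n$, and no entry of $W$ is zero.

Let $\phi$ be a 2-local automorphism of $\A$, and let $\theta$ be an
automorphism agreeing with it at $D$ and $W$. Then
$\psi=\theta^{-1}\circ\phi$ is a 2-local automorphism which fixes $D$ and $W$.
We show that $\psi$ is the identity.

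Fix $i,j$ and write $E=E_{ij}$. Applying an automorphism that agrees with
$\psi$ at $D$ and $E$ to the equations $DE=\lambda_iE$ and $ED=\lambda_jE$, we
obtain $D\psi(E)=\lambda_i\psi(E)$ and $\psi(E)D=\lambda_j\psi(E)$. In terms of
entries,
\[
(\lambda_k-\lambda_i)[\psi(E)]_{kl}=0
\quad\text{and}\quad
(\lambda_l-\lambda_j)[\psi(E)]_{kl}=0
\qquad\text{for all $k,l$.}
\]
Thus $[\psi(E)]_{kl}=0$ unless $(k,l)=(i,j)$, and so $\psi(E)=cE$ for a scalar
$c$. As automorphisms are injective, $c\neq0$.

Now let $A\in\A$. Applying an automorphism that agrees with $\psi$ at $E$ and
$A$ to \eqref{E:sandwich}, we obtain $c^2E\psi(A)E=c[A]_{ji}E$. By
\eqref{E:sandwich} again, the left side equals $c^2[\psi(A)]_{ji}E$. Therefore
\begin{equation}\label{E:key}
c\,[\psi(A)]_{ji}=[A]_{ji}\qquad(A\in\A),
\end{equation}
where $c$ does not depend on $A$. The choice $A=W$ gives $c=1$, because
$\psi(W)=W$ and $[W]_{ji}\neq0$. Since $i,j$ were arbitrary, \eqref{E:key}
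now says that $\psi(A)$ and $A$ have the same entries for every $A\in\A$.
Hence $\psi$ is the identity and $\phi=\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sep}]
By a classical theorem of Markushevich (see \cite[Section 1.f]{LT}), every
separable Banach space admits finite or infinite sequences of vectors $x_n$
and bounded linear functionals $f_n$ satisfying \eqref{E:system}. The
operators $E_{ij}$, $D$ and $W$ built from them are nuclear, so they belong to
$\A$. The preceding proof used nothing else about $X$ and $\A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mat}]
Use the ordinary entries and matrix units of $\A=M_n(\F)$. Let $D$ be a
diagonal matrix with distinct diagonal entries
$\lambda_1,\dots,\lambda_n\in\F$, and let $W$ be the matrix with all entries
equal to $1$. The last three paragraphs of the proof of Theorem~\ref{T:main}
are purely algebraic and apply word for word.
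\end{proof}

\end{document}
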